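\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,scale=0.78]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pr}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Self-similar Grain Growth via the Perron--Frobenius Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Herrmann, Lauren\c{c}ot and Niethammer
that Fradkov's kinetic model for planar grain growth has exponentially decaying
self-similar solutions. We first regard the nonlocal coupling weight as a free
parameter. A discretization of the profile equation is then an eigenvalue
problem for a matrix, and the intermediate value theorem selects the weight.
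Afterwards one test function gives all decay estimates, one passage to the limit
covers both finitely and infinitely many topological classes, and the mass
balance excludes Dirac masses. Finally, we extend the range of the switching
parameter from $\beta<2$ to $\beta<\beta_*\approx 9.68$, and show that this is
optimal for the model with infinitely many classes.
\end{abstract}

\noindent
\begin{tabular}{@{}ll}
Keywords: & \emph{grain growth, self-similar solution, Perron--Frobenius theorem}\\[2pt]
MSC (2020): & 35C06, 35Q82, 15B48, 74A50
\end{tabular}

{\scriptsize\tableofcontents}

\section{Introduction}

A polycrystal lowers its interfacial energy by moving its grain boundaries.
Small grains disappear in this process, the mean grain size increases, and after
a transient the statistics of the rescaled grains often appear to be stationary.
In two dimensions this behaviour has been described by the kinetic equations of
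Marder \cite{M87}, Fradkov \cite{Fr88} and Flyvbjerg \cite{Fl93}. We refer to
\cite{KMP21} for a comparison of such models and for their relation to
stochastic particle systems.

On the kinetic level, stationary rescaled statistics correspond to a
self-similar solution. For Fradkov's model the existence of such solutions is
the main theorem of Herrmann, Lauren\c{c}ot and Niethammer \cite{HLN12}, whose
proof is the only one known to us. In this article we give a much shorter proof.
It does not rely on any result from \cite{HLN12}, and apart from elementary real
analysis it needs only the Perron--Frobenius theorem for matrices and
Prokhorov's theorem.

\subsection{The mean-field model}

We only state the model and refer to \cite{Fr88,HHNV08} for its derivation. Let
$f_n(a,t)$ be the number density of grains with area $a\ge0$ and $n$ neighbours.
The topological class $n$ runs through the integers with $2\le n\le N$, where
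$6<N\le\infty$. By the von Neumann--Mullins law \cite{M56}, the area of a grain
changes at speed $n-6$ in suitable units. A grain also gains and loses
neighbours, at rates proportional to
\[
 b_n=\beta n\quad(2\le n<N),\qquad d_n=(\beta+1)n\quad(2<n\le N).
\]
Here $\beta>0$ is the switching parameter, and all other $b_n$ and $d_n$ are
zero. With $\kappa_n=b_n+d_n$, the collision operator and its transpose are
\begin{align*}
 (Jf)_n&=b_{n-1}f_{n-1}+d_{n+1}f_{n+1}-\kappa_nf_n,\\
 (J^*\psi)_n&=b_n(\psi_{n+1}-\psi_n)-d_n(\psi_n-\psi_{n-1}).
\end{align*}
Fradkov's model is the system
\begin{equation}\label{model}
 \partial_tf_n+(n-6)\partial_af_n=\Gamma(f)\,(Jf)_n,
 \qquad f_n(0,t)=0\quad\text{for }n\ge7,
\end{equation}
in which the coupling weight is given at each time by
\begin{equation}\label{weight}
 \Gamma(f)=\frac{\sum_{n=2}^5(6-n)^2f_n(0)}{\sum_{n=2}^N(d_n-b_n)X_n},
 \qquad X_n=\int_0^\infty f_n(a)\dd a .
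\end{equation}
Written out, the denominator is $\sum_n nX_n-2(\beta+1)X_2+\beta NX_N$, without
the last term if $N=\infty$. This weight is designed to preserve the polyhedral
formula $\sum_n(n-6)X_n=0$ and hence the total area. The initial value problem
was solved in \cite{HHNV08} for $0<\beta<2$.

\subsection{Self-similar profiles and main result}

The ansatz $f_n(a,t)=t^{-2}g_n(\xi)$ with $\xi=a/t$ turns \eqref{model} into
\begin{equation}\label{profile}
 \big((n-6-\xi)g_n\big)'-\Gamma\,(Jg)_n=g_n,\qquad \Gamma=\Gamma(g).
\end{equation}
From now on we write $X_n=\int_0^\infty g_n\dd\xi$ and
$Y_n=\int_0^\infty\xi g_n\dd\xi$, and call $\sum_nY_n$ the area of $g$. By a
\emph{weak self-similar solution} we mean a family of integrable functions
$g_n$, continuous at $0$ for $n\neq6$, such that $g_n(0)=0$ for $n\ge7$,
$\sum_nnX_n<\infty$, $0<\Gamma(g)<\infty$, and
\begin{equation}\label{weak}
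 \int_0^\infty g_n\big((\xi+6-n)\varphi'-\varphi\big)\dd\xi
 +(6-n)_+\,g_n(0)\varphi(0)=\Gamma(g)\int_0^\infty(Jg)_n\varphi\dd\xi
\end{equation}
for all $n$ and all $\varphi\in C_c^\infty(\R)$. The boundary term is absent
for $n\ge6$.

\begin{theorem}[Herrmann, Lauren\c{c}ot, Niethammer \cite{HLN12}]\label{main}
Let $0<\beta<2$ and $6<N\le\infty$. Then Fradkov's model has a nontrivial,
nonnegative weak self-similar solution of finite area such that
\[
 \sum_{n=2}^N\Big(e^{\lambda n}X_n+\int_0^\infty e^{\lambda\xi}g_n(\xi)\dd\xi\Big)<\infty
 \qquad\text{whenever}\quad 0<\lambda<\ln(1+1/\beta).
\]
If $N<\infty$, then every $g_n$ is supported in $[0,N-6]$.
\end{theorem}

We add three remarks.
\begin{enumerate}
\item The solution constructed below satisfies $\sum_nX_n=1$ and the polyhedral
formula, and $g_n$ is continuous on $[0,\infty)\setminus\{n-6\}$.
\item The assumption $\beta<2$ is used only once, in \eqref{psi}. For
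$N=\infty$ the exact range of existence turns out to be
$0<\beta<\beta_*\approx9.68$, see Theorem~\ref{sharp}.
\item Beyond Theorem~\ref{main}, the paper \cite{HLN12} shows that the profiles
are positive and describes them near $\xi=n-6$. We neither need nor reprove
these facts, and we do not address uniqueness.
\end{enumerate}

The proof in \cite{HLN12}, which was inspired by \cite{FL05}, builds a nonlinear
upwind scheme with exact conservation laws and finds a steady state by a fixed
point theorem. It removes the grid by BV estimates, and excludes Dirac masses by
means of jump relations, a solution formula and a positivity argument for the
singular differential equations. A backward recursion then yields the decay in
$n$, and a second limit gives the case $N=\infty$.

Our strategy is to move the nonlinearity into one scalar equation. We freeze
$\Gamma$ and replace the right hand side of \eqref{profile} by $\theta g_n$. This
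is a linear eigenvalue problem, whose principal eigenvalue $\theta(\Gamma)$ is
the rate at which grains leave through $\xi=0$, and we have to solve
$\theta(\Gamma)=1$. In Section~\ref{S.discrete} we do so on a finite grid, where
$\theta$ is an eigenvalue of a matrix and thus continuous. Both estimates that we
need come from inserting an explicit function into the eigenvalue equation. In
Section~\ref{S.existence} we remove all truncations at once and read off the
absence of Dirac masses from the mass balance. This completes the proof of
Theorem~\ref{main}. Section~\ref{S.beta} is a supplement on larger values of
$\beta$.

From \cite{HLN12} we keep the idea of using upwind differences, the relation
\eqref{atom} for possible Dirac masses, and the observation that
$\Gamma=\Gamma(g)$ holds automatically for decaying solutions of the linear
equation. The mass balance \eqref{mass} appears already in \cite{HHNV08}. Finding
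steady states by tuning a principal eigenvalue is a standard method in population
dynamics, see for instance \cite{CF14}, and so is the construction of
eigenfunctions by truncation and moment bounds \cite{DG10}. In probabilistic
terms our eigenvectors are quasi-stationary distributions of a killed Markov
chain \cite{MV12}, and Lemma~\ref{L.moments} is a Lyapunov estimate of a kind
familiar in that theory.

\section{The discrete eigenvalue problem}\label{S.discrete}

For an integer $K\ge7$ we set $\eps=1/K$ and $M=\min\{N,K\}$, and consider the
finite grid
\[
 S=\{2,\dots,M\}\times\{0,\eps,2\eps,\dots,M-6\}.
\]
Let $J_M^*$ be the operator $J^*$ with $M$ in place of $N$, and abbreviate
$v=n-6-\xi$. For functions $\phi=\phi_n(\xi)$ on $\{2,\dots,M\}\times\R$ we
define
\[
 L_\Gamma\phi=T\phi+\Gamma J_M^*\phi,\qquad
 (T\phi)_n(\xi)=|v|\,\frac{\phi_n(\xi+\eps\sgn v)-\phi_n(\xi)}{\eps}.
\]
If $\phi_n$ is differentiable, the mean value theorem gives
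\begin{equation}\label{mvt}
 (T\phi)_n(\xi)=v\,\phi_n'(\xi+\eta)
 \qquad\text{for some }\eta=\eta(n,\xi)\in[-\eps,\eps].
\end{equation}
We write $\mu=(\mu_n)_n$ for a measure in the variables $(n,\xi)$, and
$\pr{\mu}{\phi}=\sum_n\int\phi_n\dd\mu_n$.

\subsection{Moment balance and selection of the coupling weight}

We use the Perron--Frobenius theorem in the following form, which does not
require irreducibility. Let $B$ be a real square matrix with nonnegative
off-diagonal entries, and let $s(B)$ be the largest real part of its
eigenvalues. Then $s(B)\ge\max_iB_{ii}$, and $\mu B=s(B)\mu$ for some probability
vector $\mu$. This is \cite[Corollary~8.1.20 and Theorem~8.3.1]{HJ13}, applied
to $B^{\mathsf T}+cI$ with large $c$. Moreover, $s(B)$ is continuous in $B$
because the eigenvalues are.

\begin{lemma}\label{L.balance}
There is a continuous function $\theta$ on $[0,\infty)$ with
$\theta(\Gamma)\le\kappa_6\Gamma$ and the following property. For each
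$\Gamma\ge0$ there are a probability measure $\mu$ on $S$ and numbers
$j_2,\dots,j_5\ge0$ such that
\begin{equation}\label{balance}
 \pr{\mu}{L_\Gamma\phi+\theta(\Gamma)\phi}=\sum_{n=2}^5j_n\phi_n(-\eps)
 \qquad\text{for all }\phi .
\end{equation}
\end{lemma}

\begin{proof}
Let $B_\Gamma$ be the matrix which extends a function on $S$ by zero, applies
$L_\Gamma$, and restricts the result to $S$. Its off-diagonal entries are
nonnegative, and its diagonal entry at the point $(6,0)$ is $-\kappa_6\Gamma$.
Hence $\theta(\Gamma):=-s(B_\Gamma)$ is continuous and at most $\kappa_6\Gamma$,
and there is a probability vector $\mu$ with $\mu B_\Gamma+\theta(\Gamma)\mu=0$.

The step from $\xi$ to $\xi+\eps\sgn v$ is directed towards $n-6\le M-6$. It
therefore leaves $S$ only if $\xi=0$ and $n\le5$. At these four points
$L_\Gamma\phi-B_\Gamma(\phi|_S)$ equals $(6-n)\phi_n(-\eps)/\eps$, and on the
rest of $S$ it vanishes. This gives \eqref{balance} with
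$j_n=(6-n)\mu_n(\{0\})/\eps$.
\end{proof}

We next solve the equation $\theta(\Gamma)=1$.

\begin{lemma}\label{L.weight}
There is a constant $\bar\Gamma$ such that for all sufficiently small $\eps$ we
have $\theta(\Gamma^\eps)=1$ for some $\Gamma^\eps\in[1/\kappa_6,\bar\Gamma]$.
\end{lemma}

\begin{proof}
Set $\psi_n=n-2$ and $\nu=2\beta+2$. Since $(J_M^*\psi)_n$ equals $2\beta$ for
$n=2$ and is at most $-n$ for $n>2$, we have
\begin{equation}\label{psi}
 \nu<6,\qquad 0\le\psi_n\le n-2,\qquad (J_M^*\psi)_n\le\nu-n
 \qquad\text{for }2\le n\le M.
\end{equation}
Let $\alpha=(6-\nu)/5$, $\bar\Gamma=1+1/\alpha$, and
$\phi_n(\xi)=\xi+\eps+\alpha\psi_n$. Then $T\phi=n-6-\xi$, so for
$\eps\le\alpha$ we infer from \eqref{psi} that
\[
 L_{\bar\Gamma}\phi+\phi\le n-6+\eps+(1+\alpha)(\nu-n)+\alpha(n-2)
 =\eps-5\alpha+\alpha(\nu-2)<0 .
\]
As $\phi_n(-\eps)\ge0$, the balance \eqref{balance} for $\Gamma=\bar\Gamma$
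yields
\[
 0\le\pr{\mu}{L_{\bar\Gamma}\phi+\theta(\bar\Gamma)\phi}
 <\big(\theta(\bar\Gamma)-1\big)\pr{\mu}{\phi}.
\]
Since $\phi>0$ on $S$, this means $\theta(\bar\Gamma)>1$. We also have
$\theta(1/\kappa_6)\le1$, and the intermediate value theorem applies.
\end{proof}

From now on $\mu^\eps$ and $j_n^\eps$ denote the objects that
Lemma~\ref{L.balance} provides for $\Gamma=\Gamma^\eps$. The choices $\phi=1$
and $\phi=\xi+\eps$ in \eqref{balance} give
\begin{equation}\label{identities}
 \sum_{n=2}^5j_n^\eps=1,\qquad\pr{\mu^\eps}{n-6}=-\eps .
\end{equation}

\subsection{Estimates for exponential moments}

\begin{lemma}\label{L.moments}
For each $0<\lambda<\ln(1+1/\beta)$ there is a constant $C_\lambda$, independent
of $\eps$, such that
\[
 \pr{\mu^\eps}{e^{\lambda n}+e^{\lambda\xi}}\le C_\lambda .
\]
\end{lemma}

\begin{proof}
Let $V_n(\xi)=e^{\lambda n}+e^{\lambda\xi}$, and let $C$ denote constants that
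do not depend on $\eps$, $n$ or $\xi$. The condition on $\lambda$ says that
\[
 c:=(\beta+1)(1-e^{-\lambda})-\beta(e^\lambda-1)
 =(1-e^{-\lambda})(\beta+1-\beta e^\lambda)>0 .
\]
We have $(J_M^*V)_n\le-cne^{\lambda n}$ for $2<n\le M$, while $(J_M^*V)_2$ is a
constant. The bounds on $\Gamma^\eps$ thus imply
\[
 \Gamma^\eps J_M^*V\le C-\frac{c}{\kappa_6}\,ne^{\lambda n}.
\]
From \eqref{mvt} and $\xi=n-6-v$ we further obtain, with $|\eta|\le1$,
\[
 TV+2V=e^{\lambda n}\Big(2+e^{-\lambda(6+v)}\big(2+\lambda e^{\lambda\eta}v\big)\Big)
 \le Ce^{\lambda n}.
\]
Indeed, $2+\lambda e^{\lambda\eta}v$ is negative for $v<-2e^\lambda/\lambda$,
and $(1+|v|)e^{-\lambda v}$ is bounded for the remaining $v$. Adding the two
estimates gives
\[
 L_{\Gamma^\eps}V+2V\le C+\Big(C-\frac{c}{\kappa_6}\,n\Big)e^{\lambda n}\le C_\lambda .
\]
Since $\pr{\mu^\eps}{L_{\Gamma^\eps}V+V}\ge0$ by \eqref{balance}, we conclude
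that $\pr{\mu^\eps}{V}\le C_\lambda$.
\end{proof}

\section{Existence of self-similar solutions}\label{S.existence}

We now let $\eps\to0$. Because $M\to N$ in this limit, the cases $N<\infty$ and
$N=\infty$ are treated together.

\subsection{Limit $\eps\to0$}

Prokhorov's theorem \cite[Theorem~5.1]{Bi99} states that a tight sequence of
probability measures has a subsequence which converges to a probability measure
when tested against bounded continuous functions. By Lemma~\ref{L.weight},
Lemma~\ref{L.moments} and \eqref{identities} we can therefore assume that
\[
 \mu^\eps\to\mu,\qquad\Gamma^\eps\to\Gamma>0,\qquad j_n^\eps\to j_n\ge0
 \quad(n=2,\dots,5).
\]
We put $j_n=0$ for $n\ge6$. Each $\mu_n$, $2\le n\le N$, is regarded as a measure
on $\R$, with mass $X_n:=\mu_n(\R)$. It is supported in $[0,\infty)$, and in
$[0,N-6]$ if $N<\infty$. The bound in Lemma~\ref{L.moments} passes to the limit
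by lower semicontinuity, and it makes $n$ uniformly integrable in
\eqref{identities}. Hence, for all $0<\lambda<\ln(1+1/\beta)$,
\begin{equation}\label{limit}
 \sum_nX_n=\sum_nj_n=1,\qquad\sum_n(n-6)X_n=0,\qquad
 \pr{\mu}{e^{\lambda n}+e^{\lambda\xi}}\le C_\lambda .
\end{equation}

Now fix $n$ and $\varphi\in C_c^\infty(\R)$, and use \eqref{balance} with
$\phi_n=\varphi$ and all other components of $\phi$ equal to zero. For small
$\eps$ we have $J_M^*\phi=J^*\phi$, which is bounded and continuous, and
\eqref{mvt} shows that $(T\phi)_n\to(n-6-\xi)\varphi'$ uniformly. We arrive at
\begin{equation}\label{measure}
 \int(n-6-\xi)\varphi'\dd\mu_n+\int\varphi\dd\sigma_n=j_n\varphi(0),
 \qquad\sigma_n:=\mu_n+\Gamma(J\mu)_n ,
\end{equation}
where $\sigma_n$ is a finite signed measure on $[0,\infty)$.

\subsection{Absence of Dirac masses and self-consistency}

\begin{lemma}\label{L.density}
Each $\mu_n$ has a density $g_n$ that is continuous on
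$[0,\infty)\setminus\{n-6\}$. Moreover, $(6-n)g_n(0)=j_n$ for $n\ne6$, and for
all $n$ we have
\begin{equation}\label{mass}
 X_n+\Gamma(JX)_n=j_n .
\end{equation}
\end{lemma}

\begin{proof}
Let $F_n(\xi)=j_n-\sigma_n([0,\xi])$ for $\xi\ge0$ and $F_n(\xi)=0$ for $\xi<0$.
By \eqref{measure}, the distributions $(\xi+6-n)\mu_n$ and $F_n$ have the same
derivative $j_n\delta_0-\sigma_n$. Both vanish for $\xi<0$, so they coincide.
Consequently,
\[
 \mu_n=g_n\dd\xi+m_n\delta_{n-6},\qquad g_n(\xi)=\frac{F_n(\xi)}{\xi+6-n},
\]
where $g_n\ge0$ is integrable, $m_n\ge0$, and $m_n=0$ for $n\le5$.

The function $F_n$ has a limit at $+\infty$ and one-sided limits at $n-6$. All
three vanish, since otherwise $g_n$ would not be integrable. At $+\infty$ this
gives $\sigma_n(\R)=j_n$, which is \eqref{mass}. At $n-6$ it gives
$\sigma_n(\{n-6\})=0$ for $n\ge6$. As $\mu_{n\pm1}$ have no atom at this point,
we obtain
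\begin{equation}\label{atom}
 (\Gamma\kappa_n-1)m_n=0\qquad\text{for }n\ge6,
\end{equation}
whereas \eqref{mass} reads
\begin{equation}\label{neighbours}
 (\Gamma\kappa_n-1)X_n=\Gamma\big(b_{n-1}X_{n-1}+d_{n+1}X_{n+1}\big)
 \qquad\text{for }n\ge6 .
\end{equation}
Suppose that $m_n>0$ for some $n\ge6$, so that $\Gamma\kappa_n=1$. Since $N>6$,
there is a class $l\in\{n-1,n+1\}$ with $6\le l\le N$. Equation
\eqref{neighbours} for the class $n$ forces $X_l=0$. The same equation for the
class $l$ then forces $X_n=0$, which contradicts $X_n\ge m_n$.

Thus all $m_n$ vanish. In particular $\sigma_n$ has no atoms, so $F_n$ is
continuous on $[0,\infty)$ with $F_n(0)=j_n$, and the remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{L.density} we have $g_n(0)=0$ for $n\ge7$, and \eqref{measure} is
the weak formulation \eqref{weak} with $\Gamma$ in place of $\Gamma(g)$. We
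multiply \eqref{mass} by $6-n$ and sum over $n$. By \eqref{limit} all series
converge absolutely and $\sum_n(6-n)X_n=0$. Since $J^*$ maps the sequence $6-n$
to $d_n-b_n$, we find
\[
 \Gamma\sum_{n=2}^N(d_n-b_n)X_n=\sum_{n=2}^5(6-n)j_n=\sum_{n=2}^5(6-n)^2g_n(0).
\]
The middle term is at least $1$. Hence the denominator in \eqref{weight} is
positive and $\Gamma=\Gamma(g)$. Nontriviality, finite area and the exponential
moment bounds follow from \eqref{limit}, and the support of $g_n$ is that of
$\mu_n$.
\end{proof}

\section{Larger values of $\beta$}\label{S.beta}

The simulations in \cite{HLN12} produce profiles also for values of $\beta$
between $2$ and $5$. A better choice of $\psi$ in Lemma~\ref{L.weight} accounts
for this. Let $q=\beta/(1+\beta)$ and $\pi_n=q^n/n$, so that
$b_n\pi_n=d_{n+1}\pi_{n+1}=\beta q^n$ for $2\le n<N$. The mean class
\[
 \nu_M=\sum_{n=2}^Mn\pi_n\Big/\sum_{n=2}^M\pi_n
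 \qquad\text{increases with $M$ to}\qquad
 \nu_\infty=\frac{\beta^2}{(1+\beta)\ln(1+\beta)-\beta}.
\]
The function $6(1+\beta)\ln(1+\beta)-6\beta-\beta^2$ vanishes together with its
derivative at $0$, is strictly convex on $(0,2)$ and strictly concave on
$(2,\infty)$, and tends to $-\infty$. It therefore has exactly one positive zero
$\beta_*\approx9.68$, and $\nu_\infty<6$ is equivalent to $\beta<\beta_*$.

\begin{theorem}\label{sharp}
The conclusion of Theorem~\ref{main} holds whenever $\nu_N<6$, and in particular
for all $0<\beta<\beta_*$ and $6<N\le\infty$. If $N=\infty$ and
$\beta\ge\beta_*$, there is no nontrivial, nonnegative weak self-similar solution
of finite area.
\end{theorem}

\begin{proof}
For $6<M\le\infty$ let $R_n=\sum_{m=n+1}^M(m-\nu_M)\pi_m$. Then $R_1=0$, and
$R_n\ge0$ because the summands change sign only once, from negative to positive.
We define $\psi$ by $\psi_2=0$ and
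\begin{equation}\label{increments}
 \psi_{n+1}-\psi_n=\frac{R_n}{\beta q^n}
 =\frac1\beta\sum_{k=1}^{M-n}q^k\Big(1-\frac{\nu_M}{n+k}\Big)
 \qquad\text{for }2\le n<M.
\end{equation}
These increments lie in $[0,1]$, since $\sum_{k\ge1}q^k=\beta$. Moreover
$\pi_n(J_M^*\psi)_n=R_n-R_{n-1}$, that is, $(J_M^*\psi)_n=\nu_M-n$. If $\nu_N<6$,
then \eqref{psi} holds with $\nu=\nu_N$ for all finite $M\le N$. Nothing else in
Sections~\ref{S.discrete} and~\ref{S.existence} used $\beta<2$, so the first
claim follows.

Now let $M=N=\infty$, and let $g$ be a nonnegative weak self-similar solution of
finite area, scaled to $\sum_nX_n=1$. Put $\Gamma=\Gamma(g)$ and
$j_n=(6-n)_+\,g_n(0)$. Testing \eqref{weak} with smooth cut-offs of $1$ and $\xi$
gives \eqref{mass} and $(6-n)X_n=\Gamma(JY)_n$. Hence
\[
 \sum_{n=2}^k(6-n)X_n=\Gamma\big(d_{k+1}Y_{k+1}-b_kY_k\big).
\]
The left hand side converges as $k\to\infty$, and the right hand side is
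summable after division by $k$. The limit is therefore zero, that is,
$\sum_nnX_n=6$.

For every bounded sequence $w$, \eqref{mass} implies
$\sum_nj_nw_n=\sum_nX_n\big(w_n+\Gamma(J^*w)_n\big)$. The choice $w=1$ shows that
$\sum_nj_n=1$. For $w=\min\{\psi,r\}$ we have $|(J^*w)_n|\le\kappa_n$, so
dominated convergence as $r\to\infty$ yields
\[
 \Gamma(\nu_\infty-6)=\sum_{n=2}^5j_n\psi_n-\sum_{n=2}^\infty X_n\psi_n .
\]
For $M=\infty$ the increments \eqref{increments} are nonnegative and strictly
increasing in $n$. Thus the first sum is at most $\psi_5$, and by Jensen's
inequality the second is at least $\psi_6>\psi_5$. We conclude that
$\nu_\infty<6$, which means $\beta<\beta_*$.
\end{proof}

\end{document}
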